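\documentclass{amsart}
\usepackage{a4wide,amsmath,amssymb,esint}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\os}{\mathsf{o}}
\newcommand{\dd}{\mathsf{d}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator*{\osc}{osc}

\title[Time slices and gradient estimates for quasilinear equations]{On the exact regularity of time slices and maximal gradient estimates for quasilinear evolution equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

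\begin{abstract}
We consider the Neumann problem for parabolic equations of $p$-Laplacian type, $p>1$, with a source in $L^m$ and a first-order term of growth $\gamma$. For $1<m<4$ we determine exactly the regularity of the time slices of the solutions. They belong to an explicit nonlinear fractional Sobolev class, which is preserved by the flow and each of whose elements is attained. In convex domains this description fails for $m>4$. We also extend the gradient estimates of Goffi and Leonori to every $m\in(1,N+2)$ for which they are true, to $\gamma<\max\{p/2,p-1\}$, and to nonconvex domains.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns global regularity for the problem
\begin{equation}\label{pp}
\begin{cases}
\partial_t u-\dv A(Du)=H(x,t,Du)&\text{in }Q_T=\Omega\times(0,T),\\
\partial_\nu u=0&\text{on }\partial\Omega\times(0,T),\\
u(\cdot,0)=u_0&\text{in }\Omega\subset\R^N.
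\end{cases}
\end{equation}
The model case is $A(\xi)=|\xi|^{p-2}\xi$, $p>1$, and $H=|\xi|^\gamma+f(x,t)$ with $f\in L^m(Q_T)$. Scaling singles out the exponents
\[
r=(p-1)m-(p-2),\qquad \kappa=p-1-\frac{p-2}{N+2},
\]
and, when $m<N+2$,
\[
q=\frac{(N+2)m\kappa}{N+2-m},\qquad \rho=\frac{Nr}{N+2-m},\qquad \omega=\frac{p+\rho}2-2.
\]
Goffi and Leonori \cite[Theorem 2.2]{GL} obtained quantitative bounds for
\begin{equation}\label{GLest}
Du\in L^q(Q_T),\qquad Du\in L^\infty(0,T;L^\rho(\Omega)),\qquad |Du|^\omega Du\in L^2(0,T;H^1(\Omega)).
\end{equation}
They assume that $\Omega$ is convex and of class $C^1$, that $u_0\in W^{1,\rho}(\Omega)$, and that
\[
\gamma<\max\Big\{\frac p2,\kappa\Big\},\qquad m_p:=\max\Big\{2,\frac{Np+4}{N(p-1)+2}\Big\}<m<N+2.
\]

Our first result replaces the second estimate in \eqref{GLest} by an optimal one. For $2<m<4$ we show that the flow preserves the regularity
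\begin{equation}\label{model1}
|Du(t)|^{\frac rm-1}Du(t)\in W^{1-\frac2m,m}(\Omega),
\end{equation}
together with an integral form of the boundary condition. The bound in $L^\rho$ is what remains of \eqref{model1} after the Sobolev embedding. For $1<m<2$ the bound in $L^\rho$ is false, and the regularity that is preserved is
\begin{equation}\label{model2}
u(t)\in W^{\frac{(m-1)p}{r},r}(\Omega).
\end{equation}
Neither statement can be improved: every function in $L^m(\Omega)$ with this regularity is the value at time $T$ of a solution with zero initial datum and source in $L^m(Q_T)$. See Theorem \ref{slices}.

The second result, Theorem \ref{grad}, gives the first estimate in \eqref{GLest} for all $1<m<N+2$, and the other two for all $2\le m<N+2$. Both theorems allow
\[
\gamma<\ell_*:=\max\Big\{\frac p2,\,p-1\Big\},
\]
and both hold also in nonconvex $C^2$ domains. Theorem \ref{sharp} provides counterexamples beyond the thresholds $m=2$, $m=4$ and $\gamma=\ell_*$.

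Let us compare these statements with the literature. For the heat equation, \eqref{model1} and \eqref{model2} reduce to the classical trace space $W^{2-2/m,m}$. For $m=2$ the trace space is $W^{1,p}$, by the theory of gradient flows \cite{Br}, and the corresponding second-order estimate is due to Cianchi and Maz'ya \cite{CM1,CM2}. Interpolation classes for monotone operators were introduced in abstract form in \cite{DB}; we are not aware of an explicit description of the trace class when $p\ne2$ and $m\ne2$. The integrability $Du\in L^q$ is known for the Dirichlet problem below the duality exponent \cite{BDGO}. Above that exponent it was recently proved in the interior by Andrade, B\"ogelein, Duzaar and Moring \cite{ABDM}, for systems with $p>\frac{2N}{N+2}$ and no first-order term. For second-order estimates for stationary equations with data outside $L^2$ we refer to \cite{DKM}.

The proof starts from the obstacle problem
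\[
\min_w\int_\Omega \Big(F(Dw)+\lambda|v-w|\Big)\,dx,\qquad DF=A,
\]
which truncates $\dv A(Dv)$ at the level $\lambda$. This is a form of partial balayage. The idea of using it in place of the Calder\'on--Zygmund decomposition is taken from the linear work of Ouyang, Spector and Stockdale \cite{OSS}. Integrating the minimum value in $\lambda$ produces a Lyapunov functional $\cE_m$ for the flow, and most of the paper is devoted to computing $\cE_m$. For $m<2$ we use level sets of difference quotients, as in \cite{Ng}, and wavelet thresholding, as in \cite{CDDD}. For $m>2$ we compare $v$ at every scale with solutions of the homogeneous equation, in the spirit of \cite{BDW}. The comparison errors are paid for by the obstacle problem, at a level $\lambda$ that depends on the ball. The estimates \eqref{GLest} for $m\geq2$ follow from a variant of the integral Bernstein method of \cite{GL}.

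\section{Assumptions and main results}

Throughout, $N\ge2$, $p>1$, and $\Omega$ is a bounded domain which is \emph{either convex and of class $C^1$, or of class $C^2$}. As in \cite{GL}, we take $A(\xi)=\alpha(|\xi|^2)\xi$, where $\alpha\in C^1(0,\infty)$ and
\[
-1<\inf_{s>0}\frac{2s\alpha'(s)}{\alpha(s)}\le\sup_{s>0}\frac{2s\alpha'(s)}{\alpha(s)}<\infty,\qquad
0<\underline\alpha\le s^{\frac{2-p}2}\alpha(s)\le\overline\alpha .
\]
The Hamiltonian is any Carath\'eodory function such that
\begin{equation}\label{H}
|H(x,t,\xi)|\le C_H|\xi|^\gamma+|f(x,t)|,\qquad 0\le\gamma<\ell_*,\qquad f\in L^m(Q_T).
\end{equation}
The constants in $\lesssim$ and $\simeq$ depend only on $N,p,m,\alpha,\gamma,C_H,\Omega,T$. We write
\[
P_\vartheta z=|z|^{\vartheta-1}z,\qquad A=DF\ \text{ with }F(0)=0,\qquad \Phi(v)=\int_\Omega F(Dv)\,dx.
\]
For $v\in W^{1,p}(\Omega)$, the notation $\cA v=\mu$ means that $\int_\Omega A(Dv)\cdot D\varphi=\int_\Omega\mu\varphi$ for all bounded $\varphi\in W^{1,p}(\Omega)$.

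We recall the notion of solution, first for a given right-hand side $g$. If $u_0\in W^{1,p}(\Omega)$ and $g\in L^2(Q_T)$, there is a unique \emph{strong solution}: $u\in L^\infty(0,T;W^{1,p}(\Omega))$, $\partial_tu\in L^2(Q_T)$, and $\partial_tu+\cA u=g$ for a.e.\ $t$. This is \cite[Theorem 3.6]{Br} applied to $\Phi(u_0+\cdot)$ on $L^2(\Omega)$. Let $T_k$ be the truncation at height $k$ and $\Theta_k(s)=\int_0^sT_k$. Two strong solutions satisfy
\begin{equation}\label{kato}
\frac d{dt}\int_\Omega\Theta_k(u-\tilde u)+\int_{\{|u-\tilde u|<k\}}(A(Du)-A(D\tilde u))\cdot(Du-D\tilde u)=\int_\Omega(g-\tilde g)\,T_k(u-\tilde u).
\end{equation}
It is a standard consequence that $(u_0,g)\mapsto(u,Du)$ extends continuously to $L^1$ data, with $u\in C([0,T];L^1(\Omega))$ and $Du$ in the topology of convergence in measure; see \cite{BDGO,CM2}. We call this extension the solution with source $g$. It satisfies $\|u(t)\|_s\le\|u_0\|_s+\int_0^t\|g\|_s$ for all $s\ge1$.

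A \emph{solution of \eqref{pp}} is a solution with source $g=H(x,t,Du)$ such that $g\in L^s(Q_T)$ for some $s>1$. Since $\gamma<p$, this includes the weak solutions of finite energy.

Let $\dd$ be the distance to $\partial\Omega$. For $v\in L^1(\Omega)$ we set
\[
\cN_m(v)=\begin{cases}
\displaystyle\int_\Omega\int_\Omega\frac{|v(x)-v(y)|^r}{|x-y|^{N+(m-1)p}}\,dx\,dy&\text{if }1<m<2,\\[2ex]
\|Dv\|_p^p&\text{if }m=2,\\[1ex]
\displaystyle\|G\|^m_{W^{1-\frac2m,m}(\Omega)}+\int_\Omega\frac{|G\cdot D\dd|^m}{\dd^{\,m-2}}\,dx,\quad G=P_{r/m}(Dv),&\text{if }m>2,
\end{cases}
\]
with the value $+\infty$ if $m\ge2$ and $v\notin W^{1,p}(\Omega)$. The last integral encodes the Neumann condition. By the fractional Hardy inequality it can be dropped when $m<3$.

\begin{thm}\label{slices}
Let $1<m<4$.
\begin{itemize}
\item[(i)] Assume \eqref{H}, $u_0\in L^m(\Omega)$ and $\cN_m(u_0)<\infty$. Then every solution of \eqref{pp} satisfies
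\begin{equation}\label{e0}
\sup_{0\le t\le T}\cN_m(u(t))\lesssim1+\|f\|_{L^m(Q_T)}^m+\|u_0\|_m^m+\cN_m(u_0).
\end{equation}
\item[(ii)] Let $H=f$ and $u_0=0$. A function $v$ equals $u(T)$ for some $f\in L^m(Q_T)$ if and only if $v\in L^m(\Omega)$ and $\cN_m(v)<\infty$. Moreover,
\[
\inf\big\{\|f\|^m_{L^m(Q_T)}:\ u(T)=v\big\}\simeq\|v\|_m^m+\cN_m(v).
\]
\end{itemize}
\end{thm}

\begin{thm}\label{grad}
Let $1<m<N+2$, assume \eqref{H}, and suppose that
\[
\cD:=1+\|f\|^m_{L^m(Q_T)}+\begin{cases}\cN_m(u_0)&\text{if }m<2,\\ \|Du_0\|_\rho^r&\text{if }m\ge2\end{cases}
\]
is finite. Then every solution of \eqref{pp} satisfies
\begin{equation}\label{e1}
\|Du\|_{L^q(Q_T)}^{m\kappa}\lesssim\cD.
\end{equation}
If $m\geq2$, then also
\begin{equation}\label{e2}
\sup_{0\le t\le T}\|Du(t)\|_\rho^\rho+\big\||Du|^\omega Du\big\|_{L^2(0,T;H^1(\Omega))}^2\lesssim\cD^{\rho/r}.
\end{equation}
\end{thm}

\begin{rem}
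The powers of $\|f\|_m$ in the two gradient bounds are those of \cite{GL}, while the power in the second-order bound is halved. For $p>2$ we have $\ell_*=p-1>\kappa$, and the removal of convexity suggested in \cite{GL} requires $p\le2$. If $m<2$ and $\rho>1$, the Sobolev embedding gives $\cN_m(u_0)\lesssim\|Du_0\|_\rho^r$, so data in $W^{1,\rho}$ remain admissible.
\end{rem}

\begin{thm}\label{sharp}
\begin{itemize}
\item[(i)] If $1<m<2$, neither term on the left of \eqref{e2} can be bounded in terms of $\|f\|_m$, even for $H=f$ and $u_0=0$.
\item[(ii)] If $\gamma>\ell_*$ is allowed in \eqref{H}, then \eqref{e0} fails. So does \eqref{e1} when $p>\frac{2N}{N+m}$.
\item[(iii)] If $m>4$, there are a convex $C^1$ domain and $f\in L^m(Q_T)$ such that the solution with $H=f$ and $u_0=0$ has $P_{r/m}(Du(T))\notin W^{1-\frac2m,m}(\Omega)$.
\end{itemize}
\end{thm}

\begin{rem}
We do not decide the endpoint cases $m=4$ and $\gamma=\ell_*$. Statement (ii) refers to the class \eqref{H}; it says nothing about the particular Hamiltonian $|\xi|^\gamma+f$.
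\end{rem}

\section{Preliminary estimates via an obstacle problem}

For $\xi\neq0$ the matrix $DA(\xi)$ is symmetric, with eigenvalues comparable to $|\xi|^{p-2}$. Set $\cB(\xi,\xi')=F(\xi)-F(\xi')-A(\xi')\cdot(\xi-\xi')$. We use the standard inequalities (see \cite{DE})
\begin{gather}
|P_\vartheta z-P_\vartheta z'|\simeq(|z|+|z'|)^{\vartheta-1}|z-z'|,\qquad |A(\xi)-A(\xi')|\simeq|P_{p-1}\xi-P_{p-1}\xi'|,\label{alg1}\\
\cB(\xi,\xi')\simeq(A(\xi)-A(\xi'))\cdot(\xi-\xi')\simeq|P_{p/2}\xi-P_{p/2}\xi'|^2,\label{alg2}\\
|A(\xi)-A(\xi')|\,|\xi-\xi''|\le\epsilon\,\cB(\xi,\xi'')+C_\epsilon\,\cB(\xi,\xi'),\label{alg3}
\end{gather}
valid for fixed $\vartheta,\epsilon>0$, and the Gagliardo--Nirenberg inequality
\begin{equation}\label{GN}
\int_\Omega|\varphi|^{2+\frac{2s}N}\le C_s\|\varphi\|_{H^1}^2\Big(\int_\Omega|\varphi|^s\Big)^{\frac2N},\qquad s\ge1.
\end{equation}
We also need the theorem of Cianchi and Maz'ya \cite{CM1}, which holds in convex and in $C^2$ domains: if $\cA v\in L^2(\Omega)$, then
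\begin{equation}\label{CM}
A(Dv)\in H^1(\Omega),\qquad \|A(Dv)\|_{H^1}\lesssim\|\cA v\|_2 .
\end{equation}

For $v\in L^1(\Omega)$ and $\lambda>0$ let
\[
K(\lambda,v)=\min\big\{\Phi(w)+\lambda\|v-w\|_1:\ w\in W^{1,p}(\Omega)\big\}.
\]
Let $w_\lambda$ be a minimizer and $E_\lambda=\{v\ne w_\lambda\}$. The Euler--Lagrange equation says that $\mu_\lambda=\cA w_\lambda$ satisfies
\[
|\mu_\lambda|\le\lambda,\qquad \mu_\lambda=\lambda\sign(v-w_\lambda)\ \text{ on }E_\lambda.
\]
The function $K(\lambda,\cdot)$ is convex and Lipschitz on $L^1(\Omega)$, and $\mu_\lambda$ is a subgradient at $v$. If $v\in W^{1,p}(\Omega)$, then $\lambda\|v-w_\lambda\|_1=\int A(Dw_\lambda)\cdot(Dv-Dw_\lambda)$, whence
\begin{equation}\label{delta}
\delta(\lambda,v):=\Phi(v)-K(\lambda,v)=\int_\Omega\cB(Dv,Dw_\lambda).
\end{equation}
Note that $K$ is nondecreasing and $\delta$ is nonincreasing in $\lambda$. We define $\cE_2=\Phi$ and
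\[
\cE_m(v)=\int_0^\infty\lambda^{m-3}K(\lambda,v)\,d\lambda\quad(1<m<2),\qquad
\cE_m(v)=\int_0^\infty\lambda^{m-3}\delta(\lambda,v)\,d\lambda\quad(m>2).
\]
Since $K\le\lambda\|v\|_1$ and $K,\delta\le\Phi(v)$, the finiteness of $\cE_m(v)$ implies that of $\cE_s(v)$ for $1<s\le m$. Finally, put
\[
I_\lambda(\mu)=\int_\Omega\min\{\mu^2,\lambda|\mu|\},\qquad M_\lambda(\mu)=\int_\Omega(|\mu|-\lambda)_+^2 .
\]
Integration against $\lambda^{m-3}d\lambda$ turns $I_\lambda(\mu)$ into a multiple of $\|\mu\|_m^m$ if $1<m<2$. The same holds for $M_\lambda(\mu)$ if $m>2$.

\begin{lemma}\label{obst}
Let $\mu=\cA v\in L^2(\Omega)$. Then $\mu_\lambda=\mu$ a.e.\ outside $E_\lambda$, and
\[
\int_\Omega(\mu-\mu_\lambda)\mu_\lambda\ge0,\qquad
\lambda^2|E_\lambda|\le\|\mu_\lambda\|_2^2\le2I_\lambda(\mu),\qquad
\lambda^2|E_\lambda|\le16M_{\lambda/4}(\mu).
\]
\end{lemma}

\begin{proof}
The fields $A(Dv)$ and $A(Dw_\lambda)$ belong to $H^1$ and agree a.e.\ outside $E_\lambda$. Hence so do their derivatives, which proves the first claim. Testing both equations with $T_k(v-w_\lambda)/k$ and letting $k\to0$ gives $\int_{E_\lambda}(\mu-\mu_\lambda)\sign(v-w_\lambda)\ge0$. This is the first inequality. The second follows from it and from
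\begin{equation}\label{huber}
ab\le\tfrac12b^2+\min\{a^2,\lambda|a|\}\qquad\text{for }|b|\le\lambda.
\end{equation}
We have also obtained $\lambda|E_\lambda|\le\int_{E_\lambda}|\mu|$. Thus $\lambda|E_\lambda|\le2\int_{\{|\mu|>\lambda/2\}}|\mu|$, which gives the last inequality.
\end{proof}

\begin{prop}\label{lyap}
Let $1<m<\infty$. A strong solution with source $g$ satisfies
\[
\sup_t\cE_m(u(t))+\|\cA u\|^m_{L^m(Q_T)}\lesssim\cE_m(u_0)+\|g\|_{L^m(Q_T)}^m .
\]
\end{prop}

\begin{proof}
We use the notation above with $v=u(t)$. The chain rule for convex functionals \cite[Lemma 3.3]{Br} gives, for a.e.\ $t$,
\[
\frac d{dt}\Phi(u)=\int_\Omega\mu(g-\mu),\qquad\frac d{dt}K(\lambda,u)=\int_\Omega\mu_\lambda(g-\mu).
\]
The first identity settles the case $m=2$. By Lemma \ref{obst} we have $|\mu_\lambda|\ge\min\{|\mu|,\lambda\}$ and, using \eqref{huber},
\[
\frac d{dt}K(\lambda,u)+\frac12\int_\Omega\min\{\mu^2,\lambda^2\}\le I_\lambda(g).
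\]
For $m<2$ it suffices to integrate this in time and against $\lambda^{m-3}d\lambda$.

For $m>2$ we subtract the two identities. By Lemma \ref{obst},
\[
\frac d{dt}\delta(\lambda,u)\le\int_{E_\lambda}(\mu-\mu_\lambda)g-\int_\Omega(\mu-\mu_\lambda)^2\le\frac12\int_{E_\lambda}g^2-\frac12M_\lambda(\mu),
\]
and for every $\epsilon>0$
\[
\int_{E_\lambda}g^2\le16\epsilon^2M_{\lambda/4}(\mu)+\int_{\{|g|>\epsilon\lambda\}}g^2 .
\]
We integrate in time and against $\lambda^{m-3}d\lambda$ over $(0,L)$. All the integrals are finite because $\mu\in L^2(Q_T)$. For small $\epsilon=\epsilon(m)$ the term with $M_{\lambda/4}$ is absorbed, and we let $L\to\infty$.
\end{proof}

\begin{lemma}\label{reach}
Let $1<m<\infty$ and $v\in W^{1,p}\cap L^2\cap L^m(\Omega)$ with $\cE_m(v)<\infty$. There is a strong solution with $u(0)=0$ and $u(T)=v$ whose source $f$ satisfies $\|f\|_m^m\lesssim\|v\|_m^m+\cE_m(v)$. The map $v\mapsto u$ is Lipschitz from $L^1$ to $C([0,T];L^1)$.
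\end{lemma}

\begin{proof}
Solve $\partial_tU+\cA U=g:=-U/(T-t)$ with $U(0)=v$. On each $[0,T']$, $T'<T$, this is a Lipschitz perturbation of the gradient flow. We have $(T-t)\partial_tg=\cA U$. Testing with nondecreasing odd functions of $g$ shows that $\|g(t)\|_s$ is nonincreasing for every $s\geq1$, and the same applies to the difference of two solutions. Hence $\|g(t)\|_s\le\|v\|_s/T$, the solution is strong on $[0,T]$, and $U(T)=0$. The function $u(t)=U(T-t)$ has the source $(2\cA U-g)(T-t)$, which is estimated by Proposition \ref{lyap}.
\end{proof}

The next lemma is the integral Bochner inequality in the form that we need.

\begin{lemma}\label{boch}
Let $\cA v\in L^2(\Omega)$, $V=A(Dv)$, $\sigma\ge0$ and $\phi=\min\{|V|,L\}^\sigma$. Then
\[
\int_\Omega\phi\,(|DV|^2+|V|^2)\le C_1\int_\Omega\dv V\,\dv(\phi V)+C_2\|V\|_1^{\sigma+2},
\]
where $C_1,C_2>0$ depend also on $\sigma$, but not on $L>0$.
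\end{lemma}

\begin{proof}
Since $\mu_\lambda$ is bounded, $w_\lambda\in C^1(\Omega)$ by \cite{Li}. By \eqref{CM}, $w_\lambda\in H^2_{\rm loc}$ in the open set $\{Dw_\lambda\ne0\}$. As $|E_\lambda|\to0$ for $\lambda\to\infty$, it follows that $DV=DA(Dv)X$ a.e.\ in $\{V\ne0\}$, with $X$ symmetric. There $D\phi=c\,XV$ for some function $c\ge0$, so
\[
\operatorname{tr}\big(DV\,D(\phi V)\big)=\phi\,|DA^{1/2}X\,DA^{1/2}|^2+c\,(DA\,XV)\cdot XV\gtrsim\phi|DV|^2 .
\]
On $\{V=0\}$ we have $DV=0$ a.e.

Set $Y=\phi^{1/2}V$, so that $|DY|^2\simeq\phi|DV|^2$. If $\Omega$ is $C^2$, the identity of \cite[Theorem 3.1.1.1]{Gr} for tangential $H^1$ fields reads, after polarization,
\[
\int_\Omega\dv V\dv(\phi V)=\int_\Omega\operatorname{tr}\big(DV\,D(\phi V)\big)+\int_{\partial\Omega}\mathrm{II}(Y,Y).
\]
The second fundamental form $\mathrm{II}$ is bounded, and it is nonnegative if $\Omega$ is convex. By compactness of the trace and of the embedding in $L^2$,
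\begin{equation}\label{ehr}
\int_{\partial\Omega}|Y|^2+\int_\Omega|Y|^2\le\epsilon\int_\Omega|DY|^2+C_\epsilon\Big(\int_\Omega|Y|^{\frac2{\sigma+2}}\Big)^{\sigma+2}.
\end{equation}
This proves the lemma in $C^2$ domains.

If $\Omega$ is convex, take smooth convex domains $\Omega_j\uparrow\Omega$. Let $\varphi_j$ minimize $\int_{\Omega_j}F(Dv+D\varphi)+\frac12\varphi^2-\mu\varphi$, where $\mu=\cA v$, and set $V_j=A(Dv+D\varphi_j)$. The $\varphi_j$ have extensions bounded in $W^{1,p}\cap L^2(\Omega)$, and
\[
\int_{\Omega_j}(V_j-V)\cdot D\varphi_j+\varphi_j^2=\int_{\Omega\setminus\Omega_j}V\cdot D\varphi_j-\mu\varphi_j\longrightarrow0 .
\]
Hence $V_j\to V$ in measure and $\dv V_j=\varphi_j-\mu\to\dv V$ in $L^2$. By convexity, $\int_{\Omega_j}|DY_j|^2\lesssim\int_{\Omega_j}\dv V_j\dv(\phi_jV_j)$ uniformly in $j$. The case $\sigma=0$ bounds $DV_j$ in $L^2$, so $DY_j$ and $D(\phi_jV_j)$ converge weakly and the inequality passes to the limit. We conclude by \eqref{ehr}.
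\end{proof}

\section{Computation of $\cE_m$ for $1<m<2$}

\begin{prop}\label{low}
If $1<m<2$, then $\cE_m\simeq\cN_m$ on $L^1(\Omega)$.
\end{prop}

\begin{proof}
Write $d=|x-y|$ and $t_\lambda=(\lambda d^p)^{1/(p-1)}$. Since $r=1+(m-1)(p-1)$, Fubini's theorem gives
\[
\cN_m(v)\simeq\int_0^\infty\lambda^{m-3}\iint_{\{|v(x)-v(y)|>t_\lambda\}}\frac{\lambda t_\lambda}{d^N}\,dx\,dy\,d\lambda .
\]
By extension and the maximal theorem, $|w_\lambda(x)-w_\lambda(y)|\le d\,(k(x)+k(y))$ with $\|k\|_p^p\lesssim\Phi(w_\lambda)$. On the set of integration, up to exchanging $x$ and $y$, we have $t_\lambda<4|v-w_\lambda|(x)$ or $t_\lambda<4dk(x)$. The second condition means $\lambda t_\lambda<(4k(x))^p$. As $\lambda t_\lambda=(\lambda d)^{p'}$, integration in $y$ bounds the double integral by $C\int(\lambda|v-w_\lambda|+k^p)\lesssim K(\lambda,v)$. Thus $\cN_m\lesssim\cE_m$.

Conversely, subtract the mean of $v$, extend it to $W^{(m-1)p/r,r}(\R^N)$, and expand it in compactly supported $C^1$ wavelets \cite{Me}. This gives
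\[
v=\sum_Qc_Qa_Q,\qquad|a_Q|+d_Q|Da_Q|\lesssim\mathbf 1_{CQ},\qquad\sum_Q|c_Q|^rd_Q^{N-(m-1)p}\lesssim\cN_m(v).
\]
Here $Q$ runs, with bounded multiplicity, over the dyadic cubes of side $d_Q\le1$. For $j\in\mathbb Z$ let $v_j$ be the part of the sum where $2^j\le|c_Q|^{p-1}d_Q^{-p}<2^{j+1}$, and let $b_j$ be the sum of $|c_Q|d_Q^N$ over these cubes. Then $\sum_j2^{j(m-1)}b_j\lesssim\cN_m(v)$ and $\|v_j\|_1\lesssim b_j$.

For the cubes in $v_j$, the numbers $|c_Q|/d_Q\simeq(2^jd_Q)^{1/(p-1)}$ vary geometrically with the scale. Hence $|Dv_j|^p\lesssim\sum(|c_Q|/d_Q)^p\mathbf 1_{CQ}$, and $\|Dv_j\|_p^p\lesssim2^jb_j$. The competitor $\sum_{j\le k}v_j$ therefore gives
\[
K(2^k,v)\lesssim2^k\sum_{j>k}b_j+\Big(\sum_{j\le k}(2^jb_j)^{1/p}\Big)^p .
\]
We multiply by $2^{k(m-2)}$ and sum over $k$. Since $1<m<2$, the discrete Hardy inequality yields $\cE_m(v)\lesssim\sum_j2^{j(m-1)}b_j$.
\end{proof}

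\section{Computation of $\cE_m$ for $2<m<4$}

\begin{prop}\label{high}
If $2<m<4$, then $\cE_m\simeq\cN_m$ on $W^{1,p}(\Omega)$.
\end{prop}

We compare both quantities with a sum $S$ of mean oscillations. The proposition is the combination of Lemmas \ref{SN}, \ref{ES} and \ref{SE}.

For $z\in\R^N$ and $t\ge0$ let $\os_\vartheta(z,t)=(|z|+t)^{\vartheta-1}t$. By \eqref{alg1}, $|P_\vartheta z'-P_\vartheta z|\simeq\os_\vartheta(z,|z'-z|)$. We use four elementary properties.
\begin{itemize}
\item[(O1)] $\os_\vartheta(z,st)/\os_\vartheta(z,t)$ lies between $s$ and $s^\vartheta$.
\item[(O2)] If $|z-z'|+t\lesssim t'$, then $\os_\vartheta(z,t)\lesssim\os_\vartheta(z',t')$.
\item[(O3)] If $\fint|X-z|^a\lesssim t^a$ and $b\max\{1,\vartheta\}\le a$, then $\fint|P_\vartheta X-P_\vartheta z|^b\lesssim\os_\vartheta(z,t)^b$.
\item[(O4)] $\os_\vartheta\big(P_{1/\vartheta}z,\os_{1/\vartheta}(z,t)\big)\simeq t$.
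\end{itemize}
Indeed, (O1) is immediate and implies (O2) and (O3), while (O4) is checked separately for $t\le|z|$ and $t>|z|$. For a vector $Z$ we write $\widehat Z=P_{p/2}(A^{-1}Z)$. By \eqref{alg1}, the maps $P_\vartheta$ and $Z\mapsto\widehat Z$ turn a relative error $\epsilon\lesssim1$ into a relative error at most $C\epsilon$.

Fix $v\in W^{1,p}(\Omega)$ and set $W=P_{p/2}(Dv)$. From now on $\vartheta=\frac{2r}{pm}$, so that $G=P_\vartheta W$. For a ball $B$ of radius $d$ centred in $\Omega$ define
\begin{gather*}
z(B)=\fint_{\Omega\cap B}W,\qquad\beta(B)=\osc_{\partial\Omega\cap B}\nu,\\
\eps(B)=\Big(\fint_{\Omega\cap B}|W-z(B)|^2\Big)^{\frac12}+\sup_{\partial\Omega\cap B}|z(B)\cdot\nu|+\beta(B)|z(B)|,\\
o(B)=\os_\vartheta(z(B),\eps(B)),\qquad\Lambda(B)=d^{-1}\os_{2/p'}(z(B),\eps(B)).
\end{gather*}
The boundary terms are zero if $B\subset\Omega$. Thus $o(B)$ measures the oscillation of $G$, and $\Lambda(B)$ the slope of $A(Dv)$. For $B'\subset B$ we have
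\begin{equation}\label{mono}
|z(B')-z(B)|+\eps(B')\le5\Big(\fint_{\Omega\cap B'}|W-z(B)|^2\Big)^{\frac12}+\eps(B).
\end{equation}
If the radii are comparable, \eqref{mono} and (O2) show that $\eps$, $o$ and $\Lambda$ on $B'$ are bounded by a constant times their values on $B$.

Let $d_k=2^{1-k}\operatorname{diam}\Omega$, and let $B_k(x)$ be the ball of radius $d_k$ centred at $x$. We write $z_k(x)$, $\eps_k(x)$, and so on, for the quantities associated with $B_k(x)$. Put $G_k=P_\vartheta z_k$ and
\[
s_k=d_k^{2-m}o_k^m=\eps_k^2\Lambda_k^{m-2},\qquad S_k=\int_\Omega s_k\,dx,\qquad S=\sum_{k\ge0}S_k,\qquad
R_k=d_k^{2-m}\int_\Omega\beta_{k-2}|G_k|^m\,dx .
\]
The two expressions for $s_k$ agree because $(\vartheta-1)m=(\frac2{p'}-1)(m-2)$. We note that
\begin{equation}\label{tele}
|G_0|\lesssim o_0,\qquad|G_{k+1}-G_k|\lesssim o_k,\qquad S_{-1}\simeq S_0,\qquad S_k\le C_k\|Dv\|_p^r .
\end{equation}

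The terms $R_k$ account for the curvature of the boundary.

\begin{lemma}\label{carl}
For all $\epsilon>0$ and $n\in\mathbb N$,
\[
\sum_{k=0}^nR_k\le\epsilon\sum_{k=0}^nS_k+C_\epsilon\|Dv\|_p^r.
\]
\end{lemma}

\begin{proof}
We first show that there are numbers $\tau_j\to0$ such that
\begin{equation}\label{geo}
\fint_{\Omega\cap B_j(y)}\beta_{k-2}\,dx\le\tau_j4^{j-k}\qquad\text{for }y\in\Omega,\ 0\le j\le k.
\end{equation}
The integrand is supported in a boundary strip of width $4d_k$. In a $C^2$ domain it is $O(d_k)$, and \eqref{geo} follows. In the convex case the boundary is locally the graph of a convex $C^1$ function $\psi$. On concentric balls of $\R^{N-1}$, such a function satisfies
\[
\osc_{B'_d}D\psi\lesssim d^{2-N}|D^2\psi|(B'_{2d})\lesssim\osc_{B'_{4d}}D\psi .
\]
The first inequality combines the interior Lipschitz bound for convex functions with the Poincar\'e inequality. The second follows from $|D^2\psi|\le\Delta\psi$. We integrate the first at scale $d_k$ and apply the second at scale $d_j$. This gives \eqref{geo}, where $\tau_j$ is a multiple of the modulus of continuity of $\nu$ at $Cd_j$. The finitely many large scales are handled by a covering.

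Let $0<\tau<4-m$. By \eqref{tele}, $|G_k|^m\lesssim\sum_{j=0}^k2^{\tau(k-j)}o_j^m$. Moreover $o_j(x)\lesssim o_{j-1}(y)$ whenever $|x-y|<d_j$. Averaging in $y$ and using \eqref{geo}, we get
\[
R_k\lesssim\sum_{j=0}^k\tau_j2^{-(4-m-\tau)(k-j)}S_{j-1}.
\]
We sum over $k$, and use \eqref{tele} for the finitely many $j$ for which $\tau_j$ is not small.
\end{proof}

\begin{lemma}\label{SN}
$S\simeq\cN_m(v)$.
\end{lemma}

\begin{proof}
Let $O_k=\sum_{j\ge k}o_j$. Since $m>2$, the Minkowski and Hardy inequalities give $\sum_kd_k^{2-m}\|O_k\|_m^m\lesssim S$. By \eqref{tele}, $|G|\lesssim O_0$ and $|G-G_k|\lesssim O_k$ a.e. If $d_{k+2}\le|x-y|<d_{k+1}$, then $B_{k+1}(y)\subset B_k(x)$, so
\[
|G(x)-G(y)|\lesssim O_k(x)+O_k(y).
\]
If $d_{k+1}\le\dd(x)<d_k$, then $-D\dd(x)$ is the normal at a point of $\partial\Omega\cap B_k(x)$. Hence $|G_k\cdot D\dd|\lesssim o_k$ and $|G\cdot D\dd|\lesssim O_k$ at $x$. Summing over $k$ gives $\cN_m(v)\lesssim S$.

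Conversely, let $B=B_k(x)$, let $a$ be the mean of $G$ on $\Omega\cap B$, and set
\[
b_0=\Big(\fint_{\Omega\cap B}|G-a|^m\Big)^{\frac1m},\qquad b=b_0+\sup_{\partial\Omega\cap B}|a\cdot\nu|+\beta(B)|a|.
\]
Since $2\max\{1,1/\vartheta\}\le m$, (O3) gives $\fint_{\Omega\cap B}|W-P_{1/\vartheta}a|^2\lesssim\os_{1/\vartheta}(a,b_0)^2$. Therefore
\[
|z(B)-P_{1/\vartheta}a|\lesssim\os_{1/\vartheta}(a,b_0),\qquad\eps(B)\lesssim\os_{1/\vartheta}(a,b).
\]
By (O2) and (O4), $|G_k(x)-a|\lesssim b_0$ and $o_k(x)\lesssim b$. If $B$ meets $\partial\Omega$, every point of $\Omega\cap B$ has $\dd\le2d_k$, and its nearest boundary points lie in $B_{k-2}(x)$. Consequently
\[
o_k(x)^m\lesssim b_0^m+\fint_{\Omega\cap B}|G\cdot D\dd|^m\mathbf 1_{\{\dd\le2d_k\}}+\beta_{k-2}(x)|G_k(x)|^m .
\]
We multiply by $d_k^{2-m}$, integrate and sum, obtaining $\sum_{k\le n}S_k\lesssim\cN_m(v)+\sum_{k\le n}R_k$. Since $\|Dv\|_p^r\lesssim\|G\|_m^m$, Lemma \ref{carl} concludes the proof.
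\end{proof}

\begin{lemma}\label{ES}
$\cE_m(v)\lesssim S$.
\end{lemma}

\begin{proof}
It suffices to prove, for suitable constants $c,C_1>0$, that
\begin{equation}\label{upper}
\delta(C_1\lambda,v)\lesssim\sum_{k\ge-1}\int_{\{\Lambda_k>c\lambda\}}\eps_k^2\,dx,
\end{equation}
and to integrate against $\lambda^{m-3}d\lambda$. The functions $\Lambda_0$ and $\eps_0$ are constant, and $\delta\le\Phi(v)\lesssim\eps_0^2$. So we may assume $\Lambda_0\le\lambda$. We construct a tangential field close to $A(Dv)$ whose divergence is at most $C_1\lambda$.

\emph{Step 1: a covering.} Fix $n\ge1$. Call a ball $B_k(x)$, with $x\in\Omega$ and $0\le k\le n$, \emph{active} if $\Lambda_k(x)>\lambda$ or $k=n$. The function
\[
\varrho(y)=\sup\{d_k-|y-x|:\ B_k(x)\text{ is active}\}
\]
is $1$-Lipschitz, and $d_n\le\varrho\le d_1$ on $\Omega$. Fix $L\geq10$, large in terms of $\Omega$. Whitney's construction gives finitely many balls $Q_i$, with centres $y_i\in\Omega$ and radii $\varrho(y_i)/L$, such that the $4Q_i$ have bounded overlap. It also gives a partition of unity $\chi_i\in C_c^\infty(Q_i)$ on $\overline\Omega$ with $|D\chi_i|\lesssim1/\varrho(y_i)$. By the definition of $\varrho$, each $4Q_i$ lies in an active ball.

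\emph{Step 2: the field.} Let $a=A(P_{2/p}z(4Q_i))$. If $Q_i\subset\Omega$, set $Z_i=a$. Otherwise write $\Omega$ locally as $\{x_N>\psi(x')\}$ over the tangent plane at a point of $\partial\Omega\cap Q_i$, and set
\[
Z_i=(a',\,a'\cdot D\psi(x')).
\]
This field is divergence free and tangent to $\partial\Omega$. On $Q_i$ we have $|Z_i-a|\lesssim|a_N|+\beta(4Q_i)|a|$, and $a$ is parallel to $z(4Q_i)$. In both cases, therefore,
\begin{equation}\label{Zi}
|\widehat Z_i-z(4Q_i)|\lesssim\eps(4Q_i)\qquad\text{in }\Omega\cap Q_i .
\end{equation}
Let $Z=\sum_i\chi_iZ_i$. Given $x\in\Omega$, choose $k$ with $\varrho(x)<d_k\le2\varrho(x)$. Then $B_k(x)$ is not active, so $\Lambda_k(x)\le\lambda$. If $x\in Q_i$, then $4Q_i\subset B_k(x)$ and the radii are comparable. By \eqref{mono}, \eqref{Zi} and \eqref{alg1},
\[
|Z_i(x)-A(P_{2/p}z_k(x))|\lesssim d_k\Lambda_k(x)\le d_k\lambda.
\]
Since $\sum_iD\chi_i=0$, this gives $|\dv Z|\le C_1\lambda$.

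\emph{Step 3: the error.} Let $F^*$ be the Legendre transform of $F$. For every $w\in W^{1,p}(\Omega)$ we have $\int Z\cdot(Dv-Dw)\le C_1\lambda\|v-w\|_1$ and $F(Dw)\ge Z\cdot Dw-F^*(Z)$. Using the convexity of $F^*$, \eqref{alg2} and \eqref{Zi}, we find
\[
\delta(C_1\lambda,v)\le\int_\Omega F(Dv)+F^*(Z)-Z\cdot Dv\le\sum_i\int_\Omega\chi_i\,\cB(Dv,A^{-1}Z_i)\lesssim\sum_i|Q_i|\,\eps(4Q_i)^2 .
\]
For each $k$, take a maximal $d_k$-separated set $\{x_l\}$ of centres of active balls of radius $d_k$. Every such ball lies in some $B_{k-1}(x_l)$. By \eqref{mono} and the bounded overlap,
\[
\sum_{4Q_i\subset B_{k-1}(x_l)}|Q_i|\,\eps(4Q_i)^2\lesssim d_k^N\eps_{k-1}(x_l)^2\lesssim\int_{\Omega\cap B_{k+1}(x_l)}\eps_{k-2}^2\,dx .
\]
The balls $B_{k+1}(x_l)$ are disjoint, and if $k<n$ then $\Lambda_{k-2}>c\lambda$ on them. This proves \eqref{upper} up to the error $C\int_\Omega\eps_{n-2}^2$. The error tends to zero as $n\to\infty$, because $W\in L^2(\Omega)$.
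\end{proof}

For the opposite inequality we use the interior regularity of solutions to $\dv A(Dh)=0$ in a ball $U$ of radius $d$. For every $z\in\R^N$, the field $Y=P_{p/2}(Dh)$ satisfies
\begin{equation}\label{harm}
\sup_{\frac12U}|Y-z|^2+d^2\fint_{\frac12U}|DY|^2\lesssim\fint_U|Y-z|^2 .
\end{equation}
For $z=0$ this is classical, together with a H\"older estimate for $Y$ on $\frac34U$; see \cite{Li,DE}. That case implies \eqref{harm} unless the right-hand side is a small fraction of $|z|^2$. If it is, the H\"older estimate gives $|Y-z|\le|z|/2$ on $\frac34U$. The components of $Dh-P_{2/p}z$ then solve a linear uniformly elliptic equation there, and \eqref{harm} follows from the Moser and Caccioppoli inequalities.

\begin{lemma}\label{decay}
For every large $l\in\mathbb N$ there are $\eta>0$ and $k_0\geq2$ with the following property. Let $k\ge k_0$ and $B=B_k(x)$, and assume that, for some $0<\lambda\le\eta^2\Lambda(B)$,
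\[
\beta(B)|z(B)|\le\eta\,\eps(B),\qquad\fint_{\Omega\cap B}\cB(Dv,Dw_\lambda)\le\eta^2\eps(B)^2 .
\]
Then $\fint_{\Omega\cap B_{k+10}(x)}s_{k+l}\le C2^{-(4-m)l}s_k(x)$, with $C$ independent of $l$.
\end{lemma}

\begin{proof}
Write $d,z,\eps,\beta$ for the quantities associated with $B$, and let $\theta=2^{-l}$. Given $\eta$, we take $k_0$ so large that $\beta\le\eta$ and that $\partial\Omega$ is a graph over its tangent planes at scale $d$.

If $\dd(x)\ge d/100$, let $U$ be the ball of radius $d/100$ centred at $x$, and set $\Psi=\mathrm{id}$, $\tilde v=v$, $Z=A(Dw_\lambda)$, $\tilde z=z$.

Otherwise place the origin at a nearest boundary point, and write $\Omega$ locally as $\{x_N>\psi(x')\}$ with $D\psi(0)=0$. Let $U$ be the ball of radius $d/10$ centred at $0$, and $\Psi(x)=(x',x_N-\psi(x'))$. This map preserves volume, and $|D\Psi-I|\lesssim\beta$. On the upper half of $U$ put
\[
\tilde v=v\circ\Psi^{-1},\qquad Z=(D\Psi\,A(Dw_\lambda))\circ\Psi^{-1}.
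\]
Extend $\tilde v$ and $Z'$ evenly and $Z_N$ oddly to $U$, and set $\tilde z=(z',0)$.

In both cases $|\dv Z|\le\lambda$ in $U$ and $|\tilde z-z|\le\eps$. The change of variables produces relative errors $O(\beta)$, and $\beta^2\fint_{\Omega\cap B}|W|^2\lesssim\eta^2\eps^2$. Hence
\[
\fint_U|P_{p/2}(D\tilde v)-\tilde z|^2\lesssim\eps^2,\qquad\fint_U|P_{p/2}(D\tilde v)-\widehat Z|^2\lesssim\eta^2\eps^2 .
\]
Let $h$ solve $\dv A(Dh)=0$ in $U$ with boundary values $\tilde v$, and let $Y=P_{p/2}(Dh)$. Since $h$ minimizes $\int_U\cB(Dh,P_{2/p}\tilde z)$, we have $\fint_U|Y-\tilde z|^2\lesssim\eps^2$. By (O3), $\fint_U|D\tilde v-Dh|\lesssim\os_{2/p}(z,\eps)$. The Poincar\'e inequality then gives
\[
\fint_UZ\cdot(D\tilde v-Dh)\lesssim\lambda d\,\os_{2/p}(z,\eps)\le\eta^2\,\os_{2/p'}(z,\eps)\,\os_{2/p}(z,\eps)=\eta^2\eps^2 .
\]
Testing the equation for $h$ with $\tilde v-h$ and using \eqref{alg2} and \eqref{alg3}, we conclude that
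\[
\fint_U|P_{p/2}(D\tilde v)-Y|^2\lesssim\eta^2\eps^2 .
\]
Thus $W$ and $Y\circ\Psi$ differ by $O(\eta\eps)$ in quadratic mean.

Let $y\in\Omega\cap B_{k+10}(x)$, and let $U_y\subset\frac12U$ be the ball of radius $10\theta d$ centred at $\Psi(y)$. By the Poincar\'e inequality,
\[
\eps_{k+l}(y)\lesssim\Big(\fint_{U_y}|Y-(Y)_{U_y}|^2\Big)^{\frac12}+C_\theta\eta\eps\lesssim\theta d\Big(\fint_{U_y}|DY|^2\Big)^{\frac12}+C_\theta\eta\eps .
\]
For the boundary terms of $\eps_{k+l}(y)$ we used two facts. First, $\beta|z_{k+l}(y)|\le C_\theta\eta\eps$. Second, $h$ is even in $x_N$, so $Y_N$ has mean zero on balls centred on $\{x_N=0\}$.

Choose $\eta$ with $C_\theta\eta\le\theta$. The gradient bound in \eqref{harm} shows that the mean of $\eps_{k+l}^2$ over $\Omega\cap B_{k+10}(x)$ is at most $C\theta^2\eps^2$. The supremum bound gives $|z_{k+l}(y)-z|+\eps_{k+l}(y)\lesssim\eps$, so that $\Lambda_{k+l}(y)\lesssim\theta^{-1}\Lambda(B)$ by (O2). Since $s_{k+l}=\eps_{k+l}^2\Lambda_{k+l}^{m-2}$, the lemma follows.
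\end{proof}

\begin{lemma}\label{SE}
$S\lesssim\cE_m(v)$.
\end{lemma}

\begin{proof}
Taking the mean of $v$ as a competitor gives $\delta(\lambda,v)\ge\Phi(v)/2$ for $\lambda\le c\|Dv\|_p^{p-1}$. Hence
\begin{equation}\label{top}
\|Dv\|_p^r\lesssim\cE_m(v).
\end{equation}

\emph{Step 1: a recursion.} By Fubini's theorem, $S_{k+l}\lesssim\int_\Omega\big(\fint_{\Omega\cap B_{k+10}(x)}s_{k+l}\big)dx$. Since $m<4$, we can fix $l$ so large that the points $x$ to which Lemma \ref{decay} applies contribute at most $\frac14S_k$. This fixes $\eta$ and $k_0$. At all other points the inner mean is at most $Cs_k(x)$. Discarding the points with $\eps_k=0$, we divide the others into three classes.
\begin{itemize}
\item If $\beta_k|z_k|>\eta\eps_k$, then $o_k\lesssim\beta_k|G_k|$. These points contribute at most $CR_k$.
\item If $\eps_{k-2}>L\eps_k$, then $s_k\lesssim L^{-2}s_{k-2}$. We fix $L$ so large that these points contribute at most $\frac14S_{k-2}$.
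\item The remaining points form a set $\Gamma_k$, on which
\begin{equation}\label{bad}
\eps_{k-2}(x)^2\lesssim\fint_{\Omega\cap B_k(x)}\cB(Dv,Dw_\lambda)\qquad\text{for all }0<\lambda\le\eta^2\Lambda_k(x).
\end{equation}
\end{itemize}
For $k\ge k_0$ we have obtained
\begin{equation}\label{rec}
S_{k+l}\le\tfrac14S_k+\tfrac14S_{k-2}+CR_k+C\int_{\Gamma_k}s_k\,dx .
\end{equation}

\emph{Step 2: a packing estimate.} Let $B$ be a ball of radius $d$ with $\Lambda(B)\gtrsim\lambda$. We claim that
\begin{equation}\label{pack}
\sum_j\int_{\{y\in\Omega:\ B_j(y)\subset B,\ \Lambda_j(y)<2\lambda\}}\eps_j(y)^2\,dy\lesssim|B|\,\eps(B)^2 .
\end{equation}
For $y$ in the $j$-th set let $t^2=\eps(B)^2+\fint_{\Omega\cap B_j(y)}|W-z(B)|^2$. Then $\eps_j(y)\lesssim t$ by \eqref{mono}, and (O2) gives
\[
\os_{2/p'}(z_j,\eps_j)<2\lambda d_j\lesssim\frac{d_j}d\,\os_{2/p'}(z(B),\eps(B))\lesssim\frac{d_j}d\,\os_{2/p'}(z_j,t).
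\]
Since $2/p'<2$, (O1) yields $\eps_j(y)^2\lesssim(d_j/d)\,t^2$. The integral of $t^2$ in $y$ is at most $C|B|\eps(B)^2$. Summing over $j$ proves \eqref{pack}.

\emph{Step 3: conclusion.} Fix $\lambda\in2^{\mathbb Z}$, and consider the balls $B_k(x)$ with $k\ge k_0$, $x\in\Gamma_k$ and $\lambda\le\Lambda_k(x)<2\lambda$. Vitali's lemma selects disjoint balls $B^i$ among them such that each ball of the family lies in some $4B^i$. We have $\Lambda(4B^i)\gtrsim\lambda$. By \eqref{pack}, \eqref{bad} and \eqref{delta},
\[
\sum_{k\geq k_0}\int_{\Gamma_k\cap\{\lambda\le\Lambda_k<2\lambda\}}\eps_k^2\lesssim\sum_i|B^i|\,\eps(4B^i)^2\lesssim\sum_i\int_{\Omega\cap B^i}\cB(Dv,Dw_{\eta^2\lambda})\le\delta(\eta^2\lambda,v).
\]
Multiplying by $\lambda^{m-2}$ and summing over $\lambda$, we get $\sum_k\int_{\Gamma_k}s_k\lesssim\cE_m(v)$, since $\delta$ is monotone. We now sum \eqref{rec} over $k_0\le k\le n$ and use Lemma \ref{carl}, \eqref{tele} and \eqref{top}. This gives $\sum_{k\le n}S_k\lesssim\cE_m(v)$ uniformly in $n$.
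\end{proof}

\section{A priori estimates for equations with first-order terms}

We first treat a given source.

\begin{prop}\label{lin}
Let $1<m<\infty$, and let $u$ be the solution with source $g\in L^m(Q_T)$. Then
\[
\sup_t\cE_m(u(t))+\|\partial_tu\|_m^m+\big\||Du|^{\ell_*}\big\|_m^m\lesssim\cE_m(u_0)+\|g\|_m^m+\|u_0\|_m^m .
\]
If $m\le2$, the term $\|u_0\|_m^m$ can be omitted. If $m<2$, then also $\|Du\|_q^{m\kappa}\lesssim\cE_m(u_0)+\|g\|_m^m$.
\end{prop}

\begin{proof}
We may assume that the right-hand side is finite. If $m\ge2$, the solution is strong. If $m<2$, we reduce to strong solutions by Proposition \ref{low}, the density of smooth data and lower semicontinuity. In view of Proposition \ref{lyap}, it remains to estimate $Dv$ for $v=u(t)$ in terms of $\mu=\cA v$. For $m=2$ this is \eqref{CM}.

\emph{The case $m<2$.} By Lemma \ref{obst} and \eqref{CM}, $\lambda^2|E_\lambda|+\|A(Dw_\lambda)\|_{H^1}^2\lesssim I_\lambda(\mu)$. Also $\Phi(w_\lambda)\le K(\lambda,v)\lesssim\lambda^{2-m}\cE_m(v)$, since $K$ is monotone. As $Dv=Dw_\lambda$ a.e.\ outside $E_\lambda$,
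\[
|\{|Dv|^{\ell_*}>\lambda\}|\lesssim\lambda^{-2}\big(I_\lambda(\mu)+K(\lambda,v)\big).
\]
Therefore $\int|Dv|^{m\ell_*}\lesssim\|\mu\|_m^m+\cE_m(v)$.

Next let $q_2=2(p-1)+2p/N$. Applying \eqref{GN} to $A(Dw_\lambda)$ with $s=p'$ gives
\[
|\{|Dv|>a\}|\lesssim\lambda^{-2}I_\lambda(\mu)\Big(1+a^{-q_2}\lambda^{\frac{2(N+2-m)}N}\cE_m(v)^{\frac2N}\Big).
\]
Since $q_2/q=\frac{2(N+2-m)}{Nm}$, the bracket equals $2$ when $a^q=\lambda^m\cE_m(v)^{m/(N+2-m)}$. Integrating in $a^q$, we obtain
\[
\int_\Omega|Dv|^q\lesssim\cE_m(v)^{\frac m{N+2-m}}\|\mu\|_m^m.
\]
Integration in time gives the bound in $L^q(Q_T)$.

\emph{The case $m>2$.} We show that $\int|Dv|^{m\ell_*}\lesssim\|\mu\|_m^m+\|v\|_m^m$. Since $|\dv(\phi V)|\lesssim\phi|DV|$, Lemma \ref{boch} and \eqref{CM} imply
\[
\int_\Omega\phi\,(|DV|^2+|V|^2)\lesssim\int_\Omega\phi\mu^2+\|V\|_1^\sigma\|\mu\|_2^2 .
\]
If $p\ge2$, take $\sigma=m-2$. Then $\phi^{m/(m-2)}\le\phi|V|^2$, and Young's inequality gives $\int\phi|V|^2\lesssim\|\mu\|_m^m$. If $p<2$, take $\sigma=(m-2)p'/2$. Then $\phi^{m/(m-2)}\lesssim\phi|Dv|^p$ and $\|V\|_1^{p'}\lesssim\|Dv\|_p^p\lesssim\|v\|_2\|\mu\|_2$. Moreover
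\[
\int_\Omega\phi|Dv|^p\simeq-\int_\Omega v\dv(\phi V)\lesssim\int_\Omega\phi\,(v^2+\mu^2)+\|V\|_1^\sigma\|\mu\|_2^2,
\]
and Young's inequality applies again. In both cases we let $L\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{slices}]
By Propositions \ref{low} and \ref{high}, we may replace $\cN_m$ by $\cE_m$.

(i) Let $g=H(x,t,Du)$. If $g\in L^s(Q_T)$ with $1<s\le m$, Proposition \ref{lin} gives $|Du|^{\ell_*}\in L^s(Q_T)$, and so $g\in L^{\min\{m,s\ell_*/\gamma\}}(Q_T)$. After finitely many steps, both $g$ and $|Du|^{\ell_*}$ belong to $L^m(Q_T)$. Since
\[
\|g\|_m^m\le C\|f\|_m^m+\epsilon\big\||Du|^{\ell_*}\big\|_m^m+C_\epsilon,
\]
estimate \eqref{e0} follows from Proposition \ref{lin} by absorption.

(ii) Necessity and the lower bound follow from Proposition \ref{lin} and $\|u(T)\|_m\lesssim\|f\|_m$. For $m\ge2$ the converse is Lemma \ref{reach}. For $m<2$, apply that lemma to smooth functions $v_j$ converging to $v$ in $L^m\cap W^{(m-1)p/r,r}(\Omega)$. The solutions converge in $C([0,T];L^1)$ to some $u$ with $u(0)=0$ and $u(T)=v$. Along a subsequence, their sources converge weakly in $L^m$ to some $f$ with the required bound. If $\tilde u$ is a strong solution with data $(0,\tilde g)$, then \eqref{kato} gives in the limit $\int\Theta_1(u-\tilde u)(t)\le\|f-\tilde g\|_1$. Letting $\tilde g\to f$ shows that $u$ is the solution with source $f$.
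\end{proof}

\begin{proof}[Proof of Theorem \ref{grad}]
For $m<2$, the argument in (i) gives $\|g\|_m^m\lesssim\cD$, and \eqref{e1} follows from Proposition \ref{lin}. Let $m\ge2$. Then $\rho\geq p$, and the same iteration shows that $g\in L^2(Q_T)$, so $u$ is strong. We use the identities
\[
q=p+\rho-2+\frac{2\rho}N,\qquad\rho-p=\frac{m-2}m\,q,\qquad\frac2{1-\theta}=\frac{m\rho}r,\quad\text{where }\theta=\Big(1+\frac2N\Big)\Big(1-\frac2m\Big)<1 .
\]
Set $V=A(Du)$, $\mu=\cA u$, $\sigma=\frac{\rho-p}{p-1}$ and $\phi=\min\{|V|,L\}^\sigma$.

\emph{Step 1: the lower order term in Lemma \ref{boch}.} Let $e=1+\Phi(u)$ and $a=\rho/p-1$. By \eqref{H} and \eqref{CM}, $e'+\frac14\|\mu\|_2^2\le\|f\|_2^2+Ce$. Multiplying by $e^a$ and using Gronwall's lemma,
\[
J:=\sup_te^{a+1}+\int_0^Te^a\|\mu\|_2^2\,dt\lesssim\cD^{\rho/r}+\int_0^Te^a\|f\|_2^2\,dt .
\]
If $p\le2$, the last term is at most $CJ^{1-p/\rho}\|f\|_m^2$, and $2/p\le m/r$. If $p>2$, then $e^{2/p'}\lesssim1+\|\mu\|_2^2$ by \eqref{CM}. Hence $\int_0^Te^{q/p}\lesssim J^{1+2/N}$, and the last term is at most $CJ^\theta\|f\|_m^2$. In both cases Young's inequality gives
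\[
\int_0^T\|V\|_1^{\sigma+2}\,dt\lesssim J\lesssim\cD^{\rho/r}.
\]

\emph{Step 2: the Bernstein estimate.} Let $F_L$ be the radial convex function with $F_L(0)=0$ and $DF_L=\min\{|A|,L\}^\sigma A$. Then $F_L(Du)\simeq\phi|Du|^p$, uniformly in $L$. Since $\dv(\phi V)\in L^2(Q_T)$ and $\phi V$ is tangential, the chain rule gives
\[
\frac d{dt}\int_\Omega F_L(Du)=-\int_\Omega\dv(\phi V)\,(\dv V+g).
\]
By Lemma \ref{boch} and Step 1, the finite quantity
\[
X=\sup_t\int_\Omega\phi|Du|^p+\iint_{Q_T}\phi\,(|DV|^2+|V|^2)
\]
satisfies $X\lesssim\cD^{\rho/r}+\iint\phi\,(|Du|^{2\gamma}+f^2)$. As $\gamma<\ell_*$, we have $\iint\phi|Du|^{2\gamma}\le\epsilon X+C_\epsilon$. Next apply \eqref{GN} to $\min\{|V|,L\}^{1+\sigma/2}$ with $s=\frac{2\rho}{p+\rho-2}$. This yields
\begin{equation}\label{last}
\iint_{Q_T}\min\{|V|,L\}^{\frac q{p-1}}\lesssim X^{1+\frac2N},
\end{equation}
so $\iint\phi f^2\lesssim\|f\|_m^2X^\theta$ by H\"older's inequality. Therefore $X\lesssim\cD^{\rho/r}$, uniformly in $L$.

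Let $L\to\infty$. Then \eqref{last} gives \eqref{e1}. The bound on $X$ gives \eqref{e2}, because $|Du|^\omega Du$ is a Lipschitz function of $|V|^{\sigma/2}V$ by \eqref{alg1}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}]
Let $\varphi$ be the radial function supported in the unit ball with radial derivative $-(|x|(1-|x|))^k$, where $k\ge2$ and $k(p-1)\ge1$. Then $|D\varphi|^{p-2}|D^2\varphi|$ is bounded. Take a nonzero $\chi\in C_c^\infty(0,1)$ and $n$ disjoint balls in $\Omega$ with centres $x_i$ and radius $d$. Set
\[
u(x,t)=Ld\,\chi(t/\tau)\sum_{i=1}^n\varphi\Big(\frac{x-x_i}d\Big),\qquad\tau=L^{2-p}d^2\le T .
\]
This is a strong solution with $u_0=0$. Its source $g$ satisfies $|g|\lesssim L^{p-1}/d$ and vanishes a.e.\ on $\{Du=0\}$. With $M=nd^{N+2-m}L^r$, scaling gives
\[
\|g\|_m^m\lesssim M\lesssim\sup_t\cN_m(u(t)).
\]

(i) Take $n\simeq d^{-N}$, fix $L$ and let $d\to0$. Then $M\to0$, while both terms on the left of \eqref{e2} are at least $cL^\rho$. Since $L$ is arbitrary, (i) follows.

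(ii) Take $d=c\min\{1,L^{(p-2)/2}\}$ and let $L\to\infty$, so that $|g|\lesssim L^{\ell_*}$. Put
\[
f=(|g|-|Du|^\gamma)_+,\qquad H=\sign(g)\min\{|g|,\,|\xi|^\gamma+f\}.
\]
Then $u$ solves \eqref{pp}. Since $\gamma>\ell_*$, dominated convergence in the rescaled variables gives $\|f\|_m^m=o(M)$. For $n\simeq d^{-N}$ we have $M\to\infty$, so \eqref{e0} fails. For $n=1$ we have $\|Du\|_q^{m\kappa}\simeq M$, and $M\to\infty$ when $p>\frac{2N}{N+m}$, so \eqref{e1} fails.

(iii) Let $\Omega'\subset\R^2$ be a convex $C^1$ domain whose normal is not H\"older continuous on any arc. To obtain one, prescribe the tangent angle $\theta(s)$ as a continuous increasing function of arc length, H\"older on no interval, with $\theta(s+\pi)=\theta(s)+\pi$. Assume $0\in\Omega'$, let $\mathsf g$ be its gauge function, and let
\[
\Omega=\{(x',y)\in\R^2\times\R^{N-2}:\ \mathsf g(x')^2+(|y|-1)_+^2<1\}.
\]
Let $v$ be the minimizer $w_\lambda$ associated with the function $x_1$. By truncation $v$ is bounded. Since $|\cA v|\le\lambda$, we have $\delta(\lambda',v)=0$ for $\lambda'\ge\lambda$, so $\cE_m(v)<\infty$. By Lemma \ref{reach}, $v=u(T)$ for some $f\in L^m(Q_T)$.

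Suppose that $P_{r/m}(Dv)\in W^{1-2/m,m}(\Omega)$. As $m>4$, slicing and the Morrey embedding show that $Dv(\cdot,y)$ is H\"older continuous on $\overline{\Omega'}$ for a.e.\ $|y|<1$. By \eqref{CM} and the Neumann condition, $D_{x'}v(\cdot,y)$ is tangent to $\partial\Omega'$. It must vanish there, since otherwise the normal would be H\"older on an arc. Hence $v(\cdot,y)$ is constant on $\partial\Omega'$. This is impossible for large $\lambda$: as $\lambda\to\infty$, $w_\lambda\to x_1$ weakly in $W^{1,p}(\Omega)$, and so strongly in $L^p(\partial\Omega)$.
\end{proof}

\section{Existence of solutions}

\begin{cor}
Under the assumptions of Theorem \ref{slices}(i) or of Theorem \ref{grad}, problem \eqref{pp} has a solution, and it satisfies the corresponding estimates.
\end{cor}

\begin{proof}
Fix $1<s<\min\{m,2\}$, so that $\cE_s(u_0)<\infty$, and let $u_g$ be the solution with source $g$. By Proposition \ref{lin} and $\gamma<\ell_*$, the map $g\mapsto H(x,t,Du_g)$ sends a large ball of $L^s(Q_T)$ into itself. On this ball $|Du_g|^{\ell_*}$ is bounded in $L^s$, so the map is continuous by Vitali's theorem.

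The map is also compact. By Proposition \ref{lin} and \eqref{kato}, the functions $T_ku_g$ are bounded in $W^{1,1}(Q_T)$ for each $k$, so a sequence $u_{g_j}$ has a subsequence converging in measure. Then \eqref{kato} with small $k$ shows that the gradients converge in measure, and Vitali's theorem applies again. Schauder's theorem provides a fixed point.
\end{proof}

\end{document}
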